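\documentclass[10pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{\mathsf{E}}
\def\F{{\mathbb F}}

\title{On the Erd\H os--Falconer problem for triangles over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Using incidence bounds in positive characteristic, we show that a subset of $\F_p^2$ whose size is large compared with $p^{\frac32}\sqrt{\log p}$ contains almost every triangle, up to congruence. The exponent $\frac32$ is optimal and replaces $\frac85$. We also obtain the optimal exponent $\frac{d+1}{2}$ for triangles in every even dimension $d$, and the optimal threshold $p^{2-\frac1k}$, with no logarithm, for plane configurations of $k+1\ge4$ points.
\end{abstract}

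\maketitle

\section{Introduction}
Let $p$ be an odd prime and $F=\F_p$. Equip $V=F^d$ with a non-degenerate symmetric scalar product and write $Q(x)=x\cdot x$. For $E\subseteq V$ define
$$
T_k(E)=\bigl\{\,(Q(x_i-x_j))_{0\le i<j\le k}~:~x_0,\ldots,x_k\in E\,\bigr\}\,.
$$
Tuples which are congruent, that is related by an isometry $x\mapsto\theta x+b$ with $\theta\in O(Q)$, have the same vector of distances. A lower bound on $|T_k(E)|$ is therefore a lower bound on the number of congruence classes in $E^{k+1}$. The Erd\H os--Falconer problem for configurations asks how large $E$ has to be for $T_k(E)$ to fill a positive proportion of $T_k(V)$.

We are concerned with $k\ge2$, mostly in the plane. There $Q$ is either {\em anisotropic}, vanishing only at the origin, or {\em split}; for $x_1^2+x_2^2$ this depends on whether $p\equiv3$ or $1\pmod 4$. In both cases, counting orbits of $O(Q)$ gives $|T_k(F^2)|=(\frac12+O(\frac1p))p^{2k-1}$.

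The obstruction to keep in mind is the box $E=\{1,\ldots,M\}^2$. After translating $x_0$ to the origin one sees that
\begin{equation}\label{box}
|T_k(E)|\le(2M)^{2k}=4^k|E|^k\,,
\end{equation}
so no threshold below $p^{2-\frac1k}$ is possible. For triangles, $k=2$, this is $p^{\frac32}$. If $d\ge4$ is even, take a totally isotropic subspace $W$ of dimension $\frac d2-1$ and lift the box from the plane $W^\perp/W$ to $W^\perp$. This multiplies $|E|$ by $p^{\frac d2-1}$ and does not change $T_2(E)$, so triangles require at least about $p^{\frac{d+1}2}$ points.

The case $k=1$ goes back to Iosevich and Rudnev \cite{IR}. Over prime fields and in even dimensions it was recently resolved, up to logarithms, by Pham, Shen, Tran and Xue \cite{PSTX}. For triangles in the plane, Bennett, Iosevich and Pakianathan \cite{BIP} obtained the exponent $\frac74$. Bennett, Hart, Iosevich, Pakianathan and Rudnev \cite{BHIPR} lowered it to $\frac85$. For general $k$ their method gives $\frac{4k}{2k+1}$, see also McDonald \cite{McD}. Pham, Shen and Xue \cite{PSX} showed how to carry plane results over to all even dimensions, which turns $\frac85$ into $\frac d2+\frac35$. As far as we know, these are the best exponents to date, also for prime fields. In this note we bring them down to the values dictated by the examples above.

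Our argument resembles the work of Rudnev and Shkredov \cite{RS} on restriction to the discrete paraboloid. They reduce an $L^2$ estimate to an energy, and read the energy as a count of rectangles or right triangles. They then apply an incidence theorem in characteristic $p$ in the range where Fourier analysis is too weak. We follow them in bounding an energy by incidences in characteristic $p$, though we use none of their estimates. Our energy counts pairs of congruent triangles, and is the third moment of $|E\cap g^{-1}E|$ over isometries $g$. Fourier analysis controls the isometries whose overlap is comparable with the mean $|E|^2/p^2$. The others become rich points in the arrangement of $|E|^2$ lines of Elekes and Sharir \cite{ES}. Over the reals, Rudnev \cite{Rud} counted triangles in this way, using the theorem of Guth and Katz \cite{GK}.

The difficulty over $F$ is that there are about $p^3$ lines. The characteristic $p$ version of the Guth--Katz theorem in \cite{PSTX} allows fewer than $p^2$. The Szemer\'edi--Trotter theorem of Lewko \cite{Lew} and Miao and Xie \cite{MX} only detects points on at least about $|E|^2/p$ lines, and our arrangement has none once $|E|$ is much larger than $p$. We project the arrangement to a plane over a transcendental extension of $F$ and apply a refinement of the latter theorem due to Yu \cite{Yu}, which is the deep input here. One of its two extra terms is exactly the mean $|E|^2/p^2$. The other is absorbed by the mean precisely when $|E|\ge p^{\frac32}$.

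There are two limitations. For triangles we lose a factor $\sqrt{\log p}$ in the threshold, which is discussed in the final remark. Also, the incidence theorems involve the characteristic, so we say nothing about general finite fields.

We write $X\ll Y$ or $X=O(Y)$ for inequalities up to constants that may depend on $k$ and $d$ only. For a set $E$ in the plane we put $n=|E|$ and
$$
\Lambda=\log(2+n/p)\;\text{ if }k=2\,,\qquad \Lambda=1\;\text{ if }k\ge3\,.
$$

We prove three theorems.

\begin{theorem}\label{t:plane}
Let $k\ge2$ and $E\subseteq F^2$, with $n\ge p^{\frac32}$. Then
$$
|T_k(E)|\ge\frac{p^{2k-1}}{2+O\left(p^{2k-1}\Lambda/n^k\right)}\,.
$$
In particular, $|T_k(E)|=(1-o(1))|T_k(F^2)|$ if $k=2$ and $n/(p^{\frac32}\sqrt{\log p})\to\infty$, or if $k\ge3$ and $n/p^{2-\frac1k}\to\infty$.
\end{theorem}

\begin{theorem}\label{t:small}
Let $k\ge2$, let $Q$ be anisotropic, and let $E\subseteq F^2$, with $n\le p^{\frac32}$. Then $|T_k(E)|\gg n^k/\Lambda$.
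\end{theorem}

Thus in an anisotropic plane $|T_k(E)|\gg\min(p^{2k-1},n^k/\Lambda)$ for every $E$. By \eqref{box} this is best possible for $k\ge3$, and within a logarithm for $k=2$. For $n\le p/3$, Theorem \ref{t:small} is a direct consequence of \cite{PSTX}.

\begin{theorem}\label{t:even}
Let $d\ge4$ be even and $1\le\lambda\le\sqrt{p/\log p}$. If $E\subseteq F^d$ and $|E|\ge\lambda p^{\frac{d+1}2}\sqrt{\log p}$, then
$$
|T_2(E)|\ge\frac{p^3}{2+O(\lambda^{-2})}\,.
$$
\end{theorem}

The set $E=W^\perp$ above shows that the constant $2$ cannot be lowered.

\section{Preliminaries}
In this section and the next, $d=2$ and $k\ge2$. Over the algebraic closure $\overline F$ we can factor $Q=z_1z_2$, where $z_1,z_2$ are independent linear forms. In these coordinates an element of $SO(Q)$ acts as
\begin{equation}\label{rot}
(z_1,z_2)\mapsto(az_1,a^{-1}z_2)\,,\qquad a\in\overline F\setminus\{0\}\,.
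\end{equation}
Hence a nonzero vector is fixed by at most two elements of $O(Q)$. The order of $SO(Q)$ is $p\pm1$, so the group $G$ of all isometries has $|G|\le2p^2(p+1)$.

For $g\in G$ let
$$
r(g):=|\{x\in E:\,gx\in E\}|\,,\qquad \mu:=\frac{n^2}{p^2}\,,
$$
and define the energy
$$
\E_k:=\sum_{g\in G:\,r(g)\ge3}r(g)^{k+1}\,.
$$
The following reduction is the group action argument of \cite{BIP}, \cite{BHIPR}.

\begin{lemma}\label{l:CS}
Let $n\ge3$. If $n\ge p$, then
\begin{equation}\label{CS1}
|T_k(E)|\,\E_k\ge n^{2k+2}\left(1-\frac1n\right)^2\left(1-\frac pn\right)^2.
\end{equation}
If $Q$ is anisotropic, then with no further condition on $n$,
\begin{equation}\label{CS2}
|T_k(E)|\,\E_k\gg n^{2k+2}\,.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $X\subseteq E^{k+1}$ consists of tuples with $x_0,x_1,x_2$ distinct, and that any two tuples in $X$ with the same distances are congruent. Then there are at most $\E_k$ such pairs of tuples. By the Cauchy--Schwarz inequality, $|X|^2\le|T_k(E)|\,\E_k$.

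As $p$ is odd, the distances determine the Gram matrix of the vectors $u_i=x_i-x_0$. Let $v_i=y_i-y_0$ be the vectors of a second tuple with the same Gram matrix.

For \eqref{CS1}, let $X$ consist of the tuples with $u_1,u_2$ independent, so that $|X|\ge n(n-1)(n-p)n^{k-2}$. The linear map $\theta$ taking $u_1,u_2$ to $v_1,v_2$ lies in $O(Q)$. For every $i$, the vectors $\theta u_i$ and $v_i$ have the same scalar products with the basis $v_1,v_2$, and hence coincide.

For \eqref{CS2}, let $X$ consist of all tuples with $x_0,x_1,x_2$ distinct. Since $Q$ is anisotropic and $Q(\sum c_iu_i)=Q(\sum c_iv_i)$, the $u_i$ and the $v_i$ satisfy the same linear relations. So $u_i\mapsto v_i$ defines an isometry between their spans, which extends to the plane by Witt's theorem.
\end{proof}

We also need the first two moments of $r$. Fix $\theta\in O(Q)$ and regard $r$ as a function of the translation part $b$ of $g$. It counts the pairs $(x,y)\in E^2$ with $y-\theta x=b$, so its mean is $\mu$ and
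\begin{equation}\label{first}
\sum_{g\in G}(r(g)-\mu)=0\,.
\end{equation}
Let $e$ be a non-trivial additive character and $\hat E(\xi)=\sum_{x\in E}e(-x\cdot\xi)$. The Fourier transform of $r$ in the variable $b$ is $\hat E(\xi)\overline{\hat E(\theta^{-1}\xi)}$. By Plancherel's identity,
\begin{equation}\label{second}
\sum_{g\in G}(r(g)-\mu)^2=\frac1{p^2}\sum_{\xi\ne0}|\hat E(\xi)|^2\sum_{\theta\in O(Q)}|\hat E(\theta^{-1}\xi)|^2\le2p^2n^2\,.
\end{equation}
Here the inner sum, which involves the restriction of $\hat E$ to a circle, was bounded by $2\sum_\eta|\hat E(\eta)|^2=2p^2n$.

\section{Proof of Theorems \ref{t:plane} and \ref{t:small}}
Let $R_t$ be the number of $g\in G$ with $r(g)\ge t$. Note that $R_t=0$ for $t>n$. The next lemma supplies what \eqref{second} misses.

\begin{lemma}\label{l:rich}
There is an absolute constant $C\ge3$ with the following properties. If $n\ge p$, then
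\begin{equation}\label{rich1}
R_t\ll\frac{n^4}{t^3}\qquad\text{for }\;t\ge C\max(p,\mu)\,.
\end{equation}
If $Q$ is anisotropic, then for any $n$
\begin{equation}\label{rich2}
R_t\ll\frac{n^3}{t^2}\left(1+\frac np\right)\qquad\text{for }\;t\ge\max(3,C\mu)\,.
\end{equation}
\end{lemma}

We postpone its proof to the end of the section, and first derive the energy bounds and the two theorems.

\begin{corollary}\label{c:energy}
One has
$$
\E_k\le\left\{\begin{array}{ll}
O(n^{k+2}\Lambda)&\text{for }\;n\le p^{\frac32}\text{ and $Q$ anisotropic}\,,\\[4pt]
|G|\mu^{k+1}+O(n^{k+2}\Lambda)&\text{for }\;n\ge p^{\frac32}\text{ and any $Q$}\,.
\end{array}\right.
$$
\end{corollary}

\begin{proof}
If $n\ge p$, dyadic summation of \eqref{rich1} over $C\max(p,\mu)\le t\le n$ gives
\begin{equation}\label{tail}
\sum_{g:\,r(g)\ge C\max(p,\mu)}r(g)^{k+1}\ll n^4\sum_{t\text{ dyadic}}t^{k-2}\ll n^{k+2}\Lambda\,.
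\end{equation}

Let $n\ge p^{\frac32}$, so that $\mu\ge p$. For $0\le r<C\mu$, Taylor's formula yields
$$
r^{k+1}\le\mu^{k+1}+(k+1)\mu^k(r-\mu)+O\bigl(\mu^{k-1}(r-\mu)^2\bigr)\,.
$$
For $r\ge C\mu$ the same inequality holds trivially with the last term replaced by $r^{k+1}$. Summing over $G$ and using \eqref{first}, \eqref{second} and \eqref{tail}, we get
$$
\E_k\le|G|\mu^{k+1}+O\bigl(\mu^{k-1}p^2n^2+n^{k+2}\Lambda\bigr)\,.
$$
Since $\mu^{k-1}p^2n^2=n^{k+2}(n/p^2)^{k-2}\le n^{k+2}$, the second claim follows.

Now let $n\le p^{\frac32}$, so that $\mu\le p$, and let $Q$ be anisotropic. The isometries with $r(g)<C\mu$ contribute $O(p^3\mu^{k+1})$, and
$$
p^3\mu^{k+1}=n^{k+2}\,\frac{n^k}{p^{2k-1}}\le n^{k+2}\,.
$$
By \eqref{rich2} and dyadic summation, those with $\max(3,C\mu)\le r(g)<Cp$ contribute
$$
\ll n^3\left(1+\frac np\right)\min(n,p)^{k-1}\ll n^{k+2}\,.
$$
Isometries with $r(g)\ge Cp$ exist only if $n\ge p$, and are covered by \eqref{tail}.
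\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
Put $\rho=p^{2k-1}\Lambda/n^k$. As $n\le p^2$, we have
$$
\frac1p\le\frac pn\le\frac{p^3}{n^2}\le\frac{p^{2k-1}}{n^k}\le\rho\,.
$$
Corollary \ref{c:energy} and the bound on $|G|$ therefore give
$$
\E_k\le\frac{n^{2k+2}}{p^{2k-1}}\,(2+O(\rho))\,.
$$
Since $p/n\le3^{-\frac12}$, the right-hand side of \eqref{CS1} equals $n^{2k+2}/(1+O(p/n))$. Finally $(2+O(\rho))(1+O(p/n))=2+O(\rho)$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:small}]
The case $n\le2$ is trivial. Otherwise combine \eqref{CS2} with the first line of Corollary \ref{c:energy}.
\end{proof}

\subsection{Proof of Lemma \ref{l:rich}}
We need two incidence theorems. The first is the case $k=2$ of Yu's theorem \cite[Theorem 1.2]{Yu}.

\begin{lemma}\label{l:Yu}
Let $K$ be any field of characteristic $p$. Let $P$ be a set of points and $L$ a set of lines in $K^2$, with $|P|\le|L|$ and $p^2\le|L|<p^4$. Then the number of incidences between $P$ and $L$ is
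$$
\ll p|P|+|L|+(|P||L|)^{\frac23}+\frac{|P||L|}{p^2}\,.
$$
\end{lemma}

The second, needed only for \eqref{rich2}, is due to Pham, Shen, Tran and Xue \cite[Theorem 1.4]{PSTX}.

\begin{lemma}\label{l:GK}
Let $K$ be a field of characteristic $p>2$. Let $L$ be a set of fewer than $p^2/6$ lines in $K^3$, with at most $s$ of them in any plane. For $t\ge3$, the number of points lying on at least $t$ lines of $L$ is
$$
\ll\frac{|L|^{\frac32}+s|L|}{t^2}+\frac{|L|}t\,.
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:rich}]
We may assume that $t\le n$. Let $G^+$ be the group of isometries $x\mapsto\theta x+b$ with $\theta\in SO(Q)$, and fix a reflection $\sigma$. Then $G=G^+\cup G^+\sigma$. So it suffices to bound, for $A=E$ and for $A=\sigma E$, the size of the set $H$ of those $h\in G^+$ which map at least $t$ points of $A$ into $E$.

To $h\in G^+$, with rotation part \eqref{rot} and translation part $b$, assign the point
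$$
q_h=(a,\;z_1(b),\;az_2(b))\in\overline F^{\,3}\,.
$$
To $x,y\in F^2$ assign the line
$$
\ell_{x,y}=\bigl\{(s,\;z_1(y)-sz_1(x),\;sz_2(y)-z_2(x)):\,s\in\overline F\bigr\}\,.
$$
Both assignments are injective. The equation $hx=y$ reads
$$
z_1(y)=az_1(x)+z_1(b)\,,\qquad az_2(y)=z_2(x)+az_2(b)\,,
$$
which says that $q_h\in\ell_{x,y}$. Thus each point $q_h$, $h\in H$, lies on at least $t$ of the $n^2$ lines $\ell_{x,y}$ with $x\in A$, $y\in E$.

\medskip
We first prove \eqref{rich1}. Let $\tau$ be transcendental over $\overline F$ and put $K=\overline F(\tau)$. The map
$$
(X_1,X_2,X_3)\mapsto(X_1,\,X_2+\tau X_3)
$$
from $\overline F^{\,3}$ to $K^2$ is injective. It sends $\ell_{x,y}$ into the line with slope $\tau z_2(y)-z_1(x)$ and intercept $z_1(y)-\tau z_2(x)$. The slope and intercept determine $z_1,z_2$ at both $x$ and $y$, so the resulting lines are distinct. We obtain $|H|$ points and $n^2$ lines in $K^2$, with at least $t|H|$ incidences.

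Let us check the hypotheses of Lemma \ref{l:Yu}. We have $n^2\ge p^2$ by assumption, and $n^2<p^4$ because $C\mu\le t\le n$. Every pair $(x,y)$ satisfies $hx=y$ for at most $p+1$ elements $h\in G^+$. Hence $t|H|\le(p+1)n^2$, and $|H|\le n^2$ as $t\ge Cp$. The lemma gives
$$
t|H|\ll(p+\mu)|H|+n^2+(n^2|H|)^{\frac23}\,.
$$
If $C$ is large enough, the first term on the right is absorbed by the left-hand side. Therefore
$$
|H|\ll\frac{n^2}t+\frac{n^4}{t^3}\ll\frac{n^4}{t^3}\,,
$$
the last step because $t\le n$.

\medskip
We turn to \eqref{rich2}. Since $Q$ is now anisotropic, each of $z_1,z_2$ is injective on $F^2$. The plane $c_1X_1+c_2X_2+c_3X_3=c_0$ contains $\ell_{x,y}$ if and only if
$$
c_1-c_2z_1(x)+c_3z_2(y)=0\,,\qquad c_2z_1(y)-c_3z_2(x)=c_0\,.
$$
If $c_3\ne0$, the first equation determines $y$ from $x$. If $c_3=0$, the first equation forces $c_2\ne0$, and the second one determines $y$. So a plane contains at most one line $\ell_{x,y}$ for each $x$.

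It follows that Lemma \ref{l:GK} applies, with $s=m$, to the lines indexed by $A'\times E'$ whenever $|A'|,|E'|\le m\le p/3$. For $t'\ge3$, the number of $h\in G^+$ mapping at least $t'$ points of $A'$ into $E'$ is then
\begin{equation}\label{small}
\ll\frac{m^3}{t'^2}+\frac{m^2}{t'}\,.
\end{equation}
If $n\le p/3$, take $A'=A$, $E'=E$, $m=n$ and $t'=t$. This proves \eqref{rich2} in that case.

For $n>p/3$ we use random sampling, as is done for distances in \cite{PSTX}. Form $A'\subseteq A$ and $E'\subseteq E$ by keeping each element with probability $\delta=p/(30n)$, all choices being independent. By Markov's inequality, $|A'|,|E'|\le p/3$ with probability at least $\frac45$.

Fix $h\in H$. The number of $x\in A'$ with $hx\in E'$ is a binomial random variable, whose mean is at least $\delta^2t\ge C/900$. We may assume that $C/900\ge100$. By Chebyshev's inequality, this variable is at least $\delta^2t/2$ with probability at least $\frac{24}{25}$.

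Consequently there is a choice of $A',E'$, both of size at most $p/3$, for which at least $\frac34|H|$ elements of $H$ map at least $\delta^2t/2$ points of $A'$ into $E'$. By \eqref{small},
$$
|H|\ll\frac{p^3}{\delta^4t^2}+\frac{p^2}{\delta^2t}\ll\frac{n^4}{pt^2}+\frac{n^2}t\ll\frac{n^4}{pt^2}\,,
$$
where we used $t\le n$ and $n>p/3$. This proves \eqref{rich2}.
\end{proof}

\section{Proof of Theorem \ref{t:even}}
We descend to the plane two dimensions at a time. The idea of slicing and then factoring out isotropic directions is that of the extraction theorem of Pham, Shen and Xue \cite{PSX}. For completeness we prove the form that we need.

\begin{lemma}\label{l:descent}
Let $d\ge4$ and let $E\subseteq F^d$ be non-empty. There is a set $E'$ in a non-degenerate quadratic space of dimension $d-2$ over $F$, such that $T_2(E')\subseteq T_2(E)$ and
$$
|E'|\ge\frac15\min\left(\frac{|E|}p,\;p^{d-2}\right).
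$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:even}]
After $\frac d2-1$ applications of Lemma \ref{l:descent} we reach a plane set $E'$ with $T_2(E')\subseteq T_2(E)$ and
$$
|E'|\gg\min\bigl(|E|p^{1-\frac d2},\;p^2\bigr)\ge\lambda p^{\frac32}\sqrt{\log p}\,.
$$
If $|E'|<p^{\frac32}$, then $p$ and $\lambda$ are bounded in terms of $d$, and the claim holds with a large enough implied constant. Otherwise Theorem \ref{t:plane} applies to $E'$, whichever form the plane carries. Its error term is $O(p^3\log p/|E'|^2)=O(\lambda^{-2})$.
\end{proof}

\subsection{Proof of Lemma \ref{l:descent}}
Let $Z$ be the number of pairs $(x,y)\in E^2$ with $Q(x-y)=0$. By orthogonality of characters,
$$
Z-\frac{|E|^2}p=\frac1p\sum_{s\ne0}\;\sum_{x,y\in E}e(sQ(x))\,e(sQ(y))\,e(-2s\,x\cdot y)\,.
$$
The Cauchy--Schwarz inequality and Plancherel's identity bound each inner sum by $p^{\frac d2}|E|$. Since $\frac d2\le d-2$,
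\begin{equation}\label{null}
\left|Z-\frac{|E|^2}p\right|\le p^{d-2}|E|\,.
\end{equation}
Applied to $F^d$ in place of $E$, this shows that $Q$ has at least $p^{d-1}-p^{d-2}$ zeros. So there are at least $\frac12p^{d-2}$ isotropic directions.

For an isotropic direction $u$, let $N_u$ be the number of pairs $(x,y)\in E^2$ with $x-y\in Fu$. Then $\sum_u(N_u-|E|)\le Z$. By \eqref{null}, some direction $u$ has
$$
N_u\le3|E|+\frac{2|E|^2}{p^{d-1}}\,.
$$
By the Cauchy--Schwarz inequality, $E$ meets at least $|E|^2/N_u$ lines parallel to $u$. As $u\cdot u=0$, each of these lines lies in one of the $p$ hyperplanes $\{x:\,x\cdot u=c\}$. Choose the hyperplane $\Pi$ containing the most of them, and a point $x_*\in\Pi$.

Let $E'$ be the image of $(E\cap\Pi)-x_*$ in $u^\perp/Fu$. The form $Q$ descends to a non-degenerate form on this quotient, and the map preserves all distances. Hence $T_2(E')\subseteq T_2(E)$, and
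$$
|E'|\ge\frac{|E|^2}{pN_u}\ge\frac15\min\left(\frac{|E|}p,\;p^{d-2}\right).\eqno\qed
$$

\subsection*{Final remark}
In a split plane the logarithm in Corollary \ref{c:energy} is really there. Let $Q(x)=x_1x_2$ and $E=A\times F$, where $A=\{1,\ldots,M\}$ and $\sqrt p\le M<p$. The isometry $(x_1,x_2)\mapsto(ax_1+b,\,a^{-1}x_2+c)$ has $r(g)=p\,|\{\alpha\in A:\,a\alpha+b\in A\}|$, whatever $c$ is. The equation
$$
(\alpha_1-\alpha_0)(\beta_2-\beta_0)=(\alpha_2-\alpha_0)(\beta_1-\beta_0)\ne0
$$
has $\gg M^4\log M$ integer solutions in $A$, by the classical count of the multiplicative energy of an interval. Each solution gives a pair $(a,b)$ with $a\ne0$ and $a\alpha_i+b=\beta_i$ in $F$. Hence $\E_2\gg n^4\log p$, and removing $\sqrt{\log p}$ from the triangle threshold requires more than a bound on $\E_2$.

Doing so would also say something about ratio sets. For any $A\subseteq F$, a triangle in $A\times F$ whose vertices have first coordinates $\alpha_0\ne\alpha_1$ and $\alpha_2$ is determined, up to congruence, by the ratio $\frac{\alpha_2-\alpha_0}{\alpha_1-\alpha_0}$ and two further elements of $F$. A threshold of order $p^{\frac32}$ would thus imply that these ratios cover a positive proportion of $F$ once $|A|$ exceeds a large constant times $\sqrt p$. We do not know how to prove this.

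\end{document}
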